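\documentclass[a4paper,10pt,reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dom}{\mathcal D}
\newcommand{\eps}{\varepsilon}
\newcommand{\lm}{\lambda}

\title[Accumulation of complex eigenvalues]{Schr\"odinger operators with complex
eigenvalues accumulating at all positive energies: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of B\"ogli's theorem that the non-real eigenvalues of
$-\Delta+V$, with a small decaying potential $V\in L^p\cap L^\infty$, can
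accumulate at every point of $[0,\infty)$. The same argument treats $\R^d$ and
the half-space with real Robin boundary conditions, for all $p>\frac{d+1}{2}$,
and shows that such potentials are generic. The key step turns a quasimode of a
non-selfadjoint Schr\"odinger operator into an exact eigenvalue by a small local
change of the potential.
\end{abstract}

\maketitle

\section{Introduction}

The question of where the non-real eigenvalues of a Schr\"odinger operator can
accumulate goes back to Pavlov~\cite{Pavlov}. Working on the half-line with a
real potential and a complex boundary condition, he found examples in which they
converge to a positive energy. Half a century later, B\"ogli~\cite{Boegli} showed
that a complex potential alone can have this effect, and at all points of
$[0,\infty)$ at once. Her potentials, on $\R^d$ or on a half-space, are small in
$L^p\cap L^\infty$ for a given $p>d$. For $\R^d$, Cuenin~\cite{Cuenin} gave a
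quantitative version, and B\"ogli and Cuenin~\cite[Theorem~5]{BC} extended the
result to $p>\frac{d+1}{2}$.

The purpose of this note is to give a simpler proof of both theorems
of~\cite{Boegli}. We state them for any $d\in\N$ and in the larger range
of~\cite{BC}; note that $\frac{d+1}{2}\leq d$. The first concerns the whole space.

\begin{theorem}\label{thm1}
Given $p>\frac{d+1}{2}$ and $\mathcal E>0$, one can find a potential
$V\in L^\infty(\R^d)\cap L^p(\R^d)$, decaying at infinity and satisfying
$\max\{\|V\|_\infty,\|V\|_p\}\leq\mathcal E$, with the following property. The
eigenvalues of
\[
-\Delta+V,\qquad \dom(-\Delta+V):=W^{2,2}(\R^d),
\]
in the open lower half-plane form an infinite set, and each point of $[0,\infty)$
is an accumulation point of this set.
\end{theorem}

The second concerns the half-space $\R^d_+:=\{x\in\R^d:\,x_d>0\}$.

\begin{theorem}\label{thm2}
For each $\phi\in[0,\pi)$, Theorem~{\rm\ref{thm1}} remains true when $\R^d$ is
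replaced by $\R^d_+$ and the operator domain by
\begin{equation}\label{robin}
\big\{f\in W^{2,2}(\R^d_+):\ \cos(\phi)\,\partial_{x_d}f+\sin(\phi)f=0
\text{ on }\partial\R^d_+\big\}.
\end{equation}
\end{theorem}

As observed in~\cite{Boegli}, such potentials rule out the Lieb--Thirring
inequality $\sum_j|\lm_j|^{p-d/2}\leq C_{d,p}\|V\|_p^p$ for the discrete
eigenvalues $\lm_j$ when $V$ is complex, since they make the sum diverge.

Section~\ref{sec2} contains the proof of Theorem~\ref{thm1}, and
Section~\ref{sec3} explains why it also proves Theorem~\ref{thm2}. There are two
ingredients.
\begin{enumerate}
\item[(I)] Let $V$ be bounded and \emph{complex}. If $-\Delta+V-z$ has a quasimode
with error $\eps$ supported in a bounded set, then changing $V$ on that set by at
most $\eps$ puts $z$ into the spectrum (Lemma~\ref{lem1}). Cut-off plane waves far
from the origin provide such quasimodes (Lemma~\ref{lem2}).
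\item[(II)] A non-real eigenvalue survives small changes of the potential
(Lemma~\ref{lem3}). This is standard, and we include the short proof.
\end{enumerate}
Consequently, having a non-real eigenvalue near a given positive energy is a dense
and open condition on $V$, and Baire's theorem finishes the proof.

The closest earlier argument is that of B\"ogli and Cuenin~\cite[Sections~2
and~3]{BC}, who prove a version of (I) for a real \emph{selfadjoint} operator
$H_0$, using the top eigenfunction of a cut-off of $\im(H_0-z)^{-1}$. From them we
take the idea of defining the potential as a quotient built from an eigenfunction
of a compact operator, and also the Knapp-type wave packet in Lemma~\ref{lem2}.
After the first bump has been placed, however, the operator is no longer
selfadjoint. Both \cite{Boegli} and \cite{BC} therefore construct each bump for the
free Laplacian and then need a gluing lemma~\cite[Lemma~2]{Boegli}, proved by strong
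resolvent convergence and the theory of limiting essential spectra, to show that
its eigenvalue persists next to the previous bumps. In~\cite{Cuenin} the gluing is
done by resolvent and determinant estimates. Since (I) allows complex $V$, we need
no gluing at all. The Bessel function asymptotics, the inductive choice of
constants and the separate half-space lemmas of~\cite{Boegli} disappear as well.
On the other hand, our potentials are not explicit. They can be made to decay at
any power rate slower than $|x|^{-1}$, see Remark~\ref{rem2}.

What makes (I) possible is that $-\Delta+V$ is complex symmetric. The antilinear
eigenvalue problem that we use goes back to Takagi~\cite{Takagi}, and was applied
to resolvent norms of Schr\"odinger operators by Garcia, Prodan and
Putinar~\cite{GPP}. A matrix counterpart of Lemma~\ref{lem1} is known in control
theory: the structured singular value of a complex symmetric matrix equals its
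norm (we quote this from memory, see~\cite{YK}, and do not use it). Baire category
arguments for exotic spectra are familiar from Simon's work~\cite{Simon}.

Our notation is as follows. We write $\C_-:=\{z\in\C:\,\im z<0\}$, and $B(a,r)$ for
an open ball or disk. The symbol $\|\cdot\|$ stands for the $L^2$ norm or the
operator norm, $\sigma(\cdot)$ for the spectrum, and $\chi_Q$ for the
characteristic function of $Q$. Functions on $Q$ are extended by zero. A bounded
function $V$ \emph{decays at infinity} if $\|\chi_{\{|x|>r\}}V\|_\infty\to0$ as
$r\to\infty$. Points of $\R^d$ are written $x=(x',x_d)$, and $\Delta'$ is the
Laplacian in $x'$; for $d=1$ the variable $x'$ is absent and $\Delta'=0$.

\section{Schr\"odinger operators in $L^2(\R^d)$}\label{sec2}

For $V\in L^\infty(\R^d)$ let $H_V:=-\Delta+V$ on $W^{2,2}(\R^d)$. We use two
elementary properties.
\begin{enumerate}
\item[(A)] $H_0$ is selfadjoint and commutes with complex conjugation. Hence
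\[
\int (H_Vu)\,v=\int u\,(H_Vv),\qquad u,v\in\dom(H_0).
\]
\item[(B)] If $z\notin\sigma(H_V)$, then $(H_V-z)^{-1}$ is bounded from $L^2$ to
$W^{2,2}$. Hence, by Rellich's theorem, $\chi_Q(H_V-z)^{-1}$ is compact for every
bounded open set $Q$.
\end{enumerate}

The first lemma is the heart of the proof.

\begin{lemma}\label{lem1}
Let $V\in L^\infty(\R^d)$, $z\in\C$ and $\eps>0$, and let $Q\subset\R^d$ be bounded
and open. Suppose that some non-zero $f\in C_0^\infty(Q)$ satisfies
$\|(H_V-z)f\|\leq\eps\|f\|$. Then there is $W\in L^\infty(\R^d)$ with
$|W|\leq\eps\chi_Q$ and $z\in\sigma(H_{V+W})$.
\end{lemma}

\begin{proof}
If $z\in\sigma(H_V)$, take $W=0$. Otherwise put $R:=(H_V-z)^{-1}$. Regard $L^2(Q)$
as a \emph{real} Hilbert space with inner product
$\langle g,h\rangle:=\re\int\overline g\,h$, and consider the real-linear operator
\[
Tg:=\chi_Q\,\overline{Rg},\qquad g\in L^2(Q).
\]
It is compact by (B). It is symmetric, because (A) with $u=Rg$, $v=Rh$ gives
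\[
\langle Tg,h\rangle=\re\int(Rg)\,h=\re\int g\,(Rh)=\langle g,Th\rangle .
\]
Moreover, $T$ maps $(H_V-z)f\in L^2(Q)$ to $\overline f$, so $\|T\|\geq1/\eps$.
A compact symmetric operator has $\|T\|$ or $-\|T\|$ as an eigenvalue. Thus $Tg=sg$
for some $g\neq0$ and some real $s$ with $|s|\geq1/\eps$. The function
$u:=Rg\in\dom(H_0)$ is non-zero and solves
\[
(H_V-z)u=g=s^{-1}\chi_Q\,\overline u .
\]
Set $W:=-s^{-1}\chi_Q\,\overline u/u$ where $u\neq0$, and $W:=0$ elsewhere. Then
$|W|\leq\eps\chi_Q$ and $(H_{V+W}-z)u=0$.
\end{proof}

We apply this on the boxes
\[
Q_t:=(0,\sqrt t\,)^{d-1}\times(t,2t),\qquad t\geq1,
\]
which have volume $t^{(d+1)/2}$ and move off to infinity as $t\to\infty$.

\begin{lemma}\label{lem2}
Let $\lm>0$, and let $V\in L^\infty(\R^d)$ have bounded support. There is $C>0$ such
that, for all large $t$, some $W_t\in L^\infty(\R^d)$ satisfies
\[
|W_t|\leq Ct^{-1}\chi_{Q_t},\qquad \lm-\I t^{-1}\in\sigma(H_{V+W_t}).
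\]
In particular, if $p>\frac{d+1}{2}$, then $\|W_t\|_\infty\leq Ct^{-1}$ and
$\|W_t\|_p\leq Ct^{\frac{d+1}{2p}-1}$ both tend to zero as $t\to\infty$.
\end{lemma}

\begin{proof}
Put $k:=\sqrt\lm$, fix $\psi\in C_0^\infty(Q_1)$ with $\|\psi\|=1$, and define
$f_t\in C_0^\infty(Q_t)$ by
\[
f_t(x):=\e^{\I kx_d}\psi(y),\qquad y:=(t^{-1/2}x',\,t^{-1}x_d).
\]
For large $t$ the potential $V$ vanishes on $Q_t$, so that
\[
(H_V-\lm+\I t^{-1})f_t(x)=t^{-1}\e^{\I kx_d}
\big(\I\psi-2\I k\,\partial_d\psi-\Delta'\psi-t^{-1}\partial_d^2\psi\big)(y).
\]
Changing variables from $x$ to $y$ in both norms, we obtain
\[
\|(H_V-\lm+\I t^{-1})f_t\|\leq Ct^{-1}\|f_t\|,\qquad
C:=1+2k\|\partial_d\psi\|+\|\Delta'\psi\|+\|\partial_d^2\psi\|.
\]
Now apply Lemma~\ref{lem1}.
\end{proof}

\begin{rem}\label{rem1}
The range of $p$ in Theorem~\ref{thm1} cannot be enlarged. If
$p\leq\frac{d+1}{2}$, then $L^p\cap L^\infty\subset L^{(d+1)/2}$, and every
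non-real eigenvalue $\mu$ satisfies $|\mu|^{1/2}\leq C_d\int|V|^{(d+1)/2}$; see
\cite{AAD} for $d=1$ and \cite{Frank} for $d\geq2$. The non-real eigenvalues then
form a bounded set.
\end{rem}

The next lemma is classical perturbation theory, cf.~\cite[Section~IV.3]{Kato}.

\begin{lemma}\label{lem3}
Let $V\in L^\infty(\R^d)$ decay at infinity. Then $\sigma(H_V)\cap\C_-$ consists of
isolated eigenvalues. If an open set $D\subset\C_-$ meets $\sigma(H_V)$, then it
meets $\sigma(H_{V+W})$ whenever $\|W\|_\infty$ is small enough.
\end{lemma}

\begin{proof}
For $z\in\C_-$ we have $H_V-z=(I+K(z))(H_0-z)$ with $K(z):=V(H_0-z)^{-1}$. The
family $K$ is analytic, $K(z)$ is compact by (B) and the decay of $V$, and
$\|K(z)\|<1$ for $\im z<-\|V\|_\infty$. By the analytic Fredholm
theorem~\cite[Theorem~VI.14]{RS}, $I+K(z)$ is invertible outside a discrete subset
of $\C_-$, and has a non-trivial kernel on that subset. This is the first claim.

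Now let $H_Vu=\mu u$ with $\mu\in D$ and $\|u\|=1$. Choose a closed disk
$B\subset D$ centred at $\mu$ whose boundary avoids $\sigma(H_V)$. Let $M$ be the
maximum of $\|(H_V-z)^{-1}\|$ on $\partial B$, and let $\|W\|_\infty<1/(2M)$. A
Neumann series gives $\|(H_{V+W}-z)^{-1}\|\leq2M$ on $\partial B$. If $B$ did not
meet $\sigma(H_{V+W})$, the maximum principle would give the same bound at $z=\mu$,
and we would arrive at the contradiction
\[
1=\|u\|=\|(H_{V+W}-\mu)^{-1}Wu\|\leq2M\|W\|_\infty<1.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{thm1}}]
Let $X$ be the Banach space of all $V\in L^\infty(\R^d)\cap L^p(\R^d)$ that decay at
infinity, with norm $\max\{\|V\|_\infty,\|V\|_p\}$. For rational $\lm,r>0$ put
\[
G_{\lm,r}:=\big\{V\in X:\ \sigma(H_V)\cap\C_-\cap B(\lm,r)\neq\emptyset\big\}.
\]
This set is open by Lemma~\ref{lem3}. By Lemma~\ref{lem2} its closure contains every
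$V\in X$ of bounded support, and such $V$ are dense in $X$. Baire's theorem now
shows that the countable intersection $G:=\bigcap_{\lm,r}G_{\lm,r}$ is dense in
$X$. In particular, $G$ contains some $V$ of norm at most $\mathcal E$.

Every neighbourhood of a point of $[0,\infty)$ contains one of the disks
$B(\lm,r)$. It therefore contains a point of $\sigma(H_V)\cap\C_-$, which is an
eigenvalue by Lemma~\ref{lem3}. Since these eigenvalues are not real, there are
infinitely many of them, and they accumulate at each point of $[0,\infty)$.
\end{proof}

\begin{rem}\label{rem2}
The proof shows that the accumulation property holds on a dense $G_\delta$ subset
of $X$. It also controls the decay. Fix $\alpha\in[0,1)$, put
$w(x):=(1+|x|)^\alpha$, and replace $X$ by the Banach space of all $V\in L^p$ for
which $wV$ is bounded and decays at infinity, with norm
$\max\{\|wV\|_\infty,\|V\|_p\}$. The sets $G_{\lm,r}$ are still open, functions of
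bounded support are still dense, and $\|wW_t\|_\infty=\mathcal O(t^{\alpha-1})\to0$
because $|x|=\mathcal O(t)$ on $Q_t$. So in Theorem~\ref{thm1} we may require in
addition that
\[
|V(x)|\leq\mathcal E\,(1+|x|)^{-\alpha}.
\]
Polynomial decay, with an exponent depending on the parameters of the
construction, was obtained earlier in~\cite[Theorem~1]{Cuenin}. No $\alpha>1$ is
possible, since the non-real eigenvalues would then lie in a
disk~\cite{AAD,Safronov}.
\end{rem}

\section{Schr\"odinger operators in $L^2(\R^d_+)$}\label{sec3}

Fix $\phi\in[0,\pi)$. For $V\in L^\infty(\R^d_+)$, let $H_V$ now denote $-\Delta+V$
in $L^2(\R^d_+)$ with the domain~\eqref{robin}.

\begin{proof}[Proof of Theorem~{\rm\ref{thm2}}]
The operator $H_0$ is the usual selfadjoint Robin Laplacian (the Dirichlet
Laplacian if $\phi=\pi/2$). It commutes with complex conjugation because the
boundary condition is real, so (A) holds. Its domain lies in $W^{2,2}(\R^d_+)$, so
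the closed graph theorem and Rellich's theorem on half-balls give (B) for bounded
open $Q\subset\R^d_+$. For such $Q$ we also have $C_0^\infty(Q)\subset\dom(H_0)$.
Lemmas~\ref{lem1} and~\ref{lem3} use nothing else about $H_0$; in particular, they
do not require $H_0\geq0$. Lemma~\ref{lem2} uses in addition only the boxes $Q_t$,
and these lie in $\R^d_+$. Hence the three lemmas and the proof of
Theorem~\ref{thm1} hold word for word with $\R^d_+$ in place of $\R^d$.
\end{proof}

For the same reason, the genericity statement and the decay bound of
Remark~\ref{rem2} hold on the half-space too.

\end{document}
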